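\documentclass[11pt,a4paper]{article}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}
\numberwithin{equation}{section}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\tr}{\operatorname{tr}}

\title{Long-Lived de Sitter States from the Heterotic Field Equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Four-dimensional de Sitter space has been proposed to arise in heterotic string theory as a transient excited state, sustained by resummed quantum corrections. We show that this string-frame geometry can be obtained, to any accuracy $\delta$ and for any number $N$ of e-folds, from exact solutions of the tree-level ten-dimensional equations with smeared fivebranes. The internal space is a nearly static $S^3\times S^3$ of radius $L_0$, and the gauge group may be $SO(32)$ or $E_8\times E_8$. The Hubble rate $H_0$ is known in closed form, and the longest lifetime in this family is $N=\ln(\delta^{3/2}/H_0L_0)+O(1)$. The dilaton has a spatial gradient; we prove that with the homogeneous dilaton of the original proposal the same equations allow fewer than five e-folds. Any bounded comoving region of our solution embeds in finite-energy initial data over a supersymmetric Minkowski vacuum, at arbitrarily weak coupling and small curvature.
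\end{abstract}

\section{Introduction and summary}

A theory with no de Sitter vacuum may still have states that look like de Sitter space for a long time. The heterotic string is a good place to test this distinction, because its classical de Sitter vacua are excluded even when $\alpha'$ corrections are included \cite{nogo}.

Alexander, Dasgupta, Maji, Ramadevi and Tatar \cite{ADMRT} proposed that the $SO(32)$ theory has such a state, of the Glauber-Sudarshan type \cite{GS}, over a supersymmetric Minkowski background. Its string-frame metric is de Sitter space in flat slicing times a non-K\"ahler torus bundle of constant volume, and its string coupling decreases with time. The argument uses a path integral over three representative scalars and a trial form for the coupling. The equations of motion are not solved there. Later work treats the $E_8\times E_8$ theory and the choice of frame, and analyzes Schwinger-Dyson equations in which non-perturbative terms are essential \cite{later}. We know of no realization in which all the equations are solved and the neglected terms can be made small.

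The known time-dependent solutions do not fill this gap. In the string frame, pre-big-bang inflation has a rapidly growing Hubble rate \cite{GV}, and the candidate de Sitter solutions of \cite{HZ} are non-perturbative in $\alpha'$. In the Einstein frame, supergravity compactifications accelerate either briefly \cite{TW} or for many e-folds in a curvature-dominated open universe \cite{open}. There are general obstructions to eternal de Sitter expansion and to cosmic horizons in that frame \cite{RT,Tonioni}.

In this paper we obtain the string-frame de Sitter phase on shell. The main result is the following.

\medskip
\noindent\emph{For every $N>0$ and every sufficiently small $\delta>0$, the two-derivative heterotic equations with a smeared distribution of fivebranes have an analytic solution whose four-dimensional metric is spatially flat and expands by $N$ e-folds with}
\begin{equation}
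 H=H_0\,[1+O(\delta)],\qquad \dot H=O(\delta)H_0^2 .
\end{equation}
\emph{The internal space is $S^3\times S^3$ with radius $L_0[1+O(\delta)]$, where $H_0L_0=\delta^{3/2}e^{-N}$, and the coupling decreases with time. The implied constants do not depend on $N$.}
\medskip

The flux quantum number and the constant part of the dilaton remain free, so the curvature and the coupling can be made as small as we wish on any bounded region. To our knowledge this is the first weakly curved solution of the critical heterotic equations with these properties. As in \cite{ADMRT}, the de Sitter metric is the string-frame metric, and what stays constant is the internal volume. We make no claim of de Sitter expansion in the Einstein frame.

The mechanism has two ingredients. A dilaton linear in a comoving coordinate produces a large friction that redshifts as $1/a$. A lattice of solitonic domain walls produces a driving term that also redshifts as $1/a$. The Hubble rate is their ratio. Both ingredients have been studied separately. Tilted dilatons appear in \cite{tilt}, and the reduction of the string equations to a first-order flow by a null or large dilaton gradient goes back to \cite{flow}. Wall networks give power-law acceleration in \cite{walls}. Our solution deforms the supersymmetric $S^3\times S^3$ fivebrane throat of \cite{throat}.

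The plan is as follows. Section \ref{s:nogo} shows why the dilaton cannot be homogeneous. Section \ref{s:bg} gives the ten-dimensional background and reduces all its equations to ordinary differential equations. Section \ref{s:main} proves the main result and determines the lifetime, and section \ref{s:state} embeds the solution in a finite-energy state. We discuss the scope of the results in section \ref{s:disc}.

\section{Dilaton gradient, fivebrane walls and the de Sitter state}

In cosmic time, the heterotic background of \cite{ADMRT} has the form
\begin{equation}\label{general}
 ds^2=-dt^2+a^2(t)\,d{\bf x}^2+h_{mn}(t,y)\,dy^mdy^n ,
\end{equation}
with $a=e^{\sqrt\Lambda\,t}$, $\partial_t\det h=0$, and a dilaton
\begin{equation}\label{homog}
 \phi=\varphi(t)+\phi_0(y).
\end{equation}
We ask whether a metric of this kind can solve the tree-level equations. We write $H=\dot a/a$ for the Hubble rate and $\cH$ for the three-form. The action is
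\begin{equation}\label{action}
 \frac{1}{(2\pi)^7\alpha'^4}\int\sqrt{-G}\,e^{-2\phi}
 \Big[R+4(\nabla\phi)^2-\tfrac1{12}\cH^2-\tfrac14F^2-2\mu\Big],
 \qquad \mu=\sum_I\mu_I .
\end{equation}
The last term is the Nambu-Goto action of fivebranes with tension $e^{-2\phi}/(2\pi)^5\alpha'^3$. A family $I$ with $n_I$ branes per unit proper transverse volume has $\mu_I=2\pi^2\alpha' n_I$. Let $\Pi^I$ be the rank-four projector normal to this family. The Einstein and dilaton equations are
\begin{align}
 R_{MN}+2\nabla_M\nabla_N\phi
 &=\tfrac14\cH_{MPQ}\cH_N{}^{PQ}+\tfrac12F_{MP}\cdot F_N{}^P+\sum_I\mu_I\Pi^I_{MN}\;\equiv\;S_{MN},\label{einstein}\\
 R+4\Box\phi-4(\nabla\phi)^2&=\tfrac1{12}\cH^2+\tfrac14F^2+2\mu .\label{dilaton}
\end{align}
For $F=0$ we also need $d(e^{-2\phi}*\cH)=0$, the Bianchi identity that sets $d\cH$ equal to $4\pi^2\alpha'$ times the fivebrane current, and the equations of motion of the branes.

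\subsection{Necessity of a spatial dilaton gradient}\label{s:nogo}

Take any smooth solution of the form \eqref{general}, \eqref{homog} on a closed internal manifold, with arbitrary fluxes, gauge fields and fivebrane densities. Put $\vartheta=\partial_t\ln\sqrt{\det h}$. Suppose that during $N$ e-folds of expansion
\begin{equation}\label{quasi}
 |\dot H|\le\delta H^2,\qquad |\vartheta|\le\delta H,\qquad \delta<\tfrac23 .
\end{equation}
Subtracting \eqref{dilaton} from the trace of \eqref{einstein} gives
\begin{equation}\label{box}
 e^{2\phi}\,\Box e^{-2\phi}=\tfrac16\cH^2+\tfrac14F^2+2\mu\;\ge\;-2S_{00}.
\end{equation}
The inequality holds because the only negative terms are the electric ones, $-\frac12\cH_{0ab}^2-\frac12F_{0a}^2$, and because $\Pi^I_{00}\ge0$.

Evaluate this at a minimum of $\phi_0$, where the internal Laplacian of $e^{-2\phi}$ is non-positive at all times. With $q=-2\dot\varphi$, the left side of \eqref{box} is at most $-\dot q-q^2-(3H+\vartheta)q$. The $00$ component of \eqref{einstein} gives
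\begin{equation}
 S_{00}=-\dot q-3(H^2+\dot H)-\dot\vartheta-\tfrac14\tr(h^{-1}\dot h)^2,
 \qquad \tfrac14\tr(h^{-1}\dot h)^2\ge\tfrac16\vartheta^2 .
\end{equation}
Hence $3\dot q+2\dot\vartheta\le-q^2-(3H+\vartheta)q-6(H^2+\dot H)-\vartheta^2/3$. For $z=(q+\frac23\vartheta)/H$ this implies
\begin{equation}
 3\frac{dz}{d\ln a}\le-(z^2+3z+6)-(3z+6)\frac{\dot H}{H^2}+\Big(\frac z3+2\Big)\frac\vartheta H
 \le-\Big(1-\frac{3\delta}2\Big)(z^2+3z+6).
\end{equation}
The last step uses that $|3z+6|$ and $2|z/3+2|$ are both at most $z^2+3z+6$. Since $z$ stays finite,
\begin{equation}\label{five}
 N<\frac1{1-3\delta/2}\int_{-\infty}^{\infty}\frac{3\,dz}{z^2+3z+6}=\frac{6\pi}{\sqrt{15}\,(1-3\delta/2)} .
\end{equation}
For $\delta\le0.01$ this is less than five.

The conformal-time interval of \cite{ADMRT} contains infinitely many e-folds. The bound does not contradict that proposal, which relies on quantum terms, but it shows that those terms cannot be small corrections. To stay at tree level we keep \eqref{general} and \eqref{quasi}, and give up \eqref{homog}.

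\subsection{A heterotic background with wrapped fivebranes}\label{s:bg}

We take the internal space to be $S^3\times S^3$, a non-K\"ahler $T^2$ bundle over $S^2\times S^2$, with $k$ units of flux through each sphere:
\begin{equation}\label{ansatz}
\begin{gathered}
 ds^2=-dt^2+a^2(t)\,d{\bf x}^2+L^2(t)\,\big(ds^2_{S^3_1}+ds^2_{S^3_2}\big),\qquad
 L=L_0e^{\beta(t)},\qquad L_0^2=k\alpha',\\
 \cH=2L_0^2(\omega_1+\omega_2),\qquad \phi=\lambda x^1+\varphi(t),\qquad F=0 .
\end{gathered}
\end{equation}
Here $\omega_{1,2}$ are the volume forms of the unit spheres and $\lambda>0$ is a constant. Since $F=0$, the choice of gauge group plays no role. Define
\begin{equation}\label{defs}
 \ell=\frac{2\lambda}a,\qquad P=3H+6\dot\beta-2\dot\varphi,\qquad
 U(\beta)=\frac{4e^{-6\beta}-12e^{-2\beta}}{L_0^2}.
\end{equation}
Without branes, $a=1$, $\beta=0$ and $P^2=\ell^2-8/L_0^2$ give the supersymmetric throat of \cite{throat}, seen from a boosted frame.

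We add fivebranes wrapped on the cycles
\begin{equation}
 \cC_A=\{(y,Ay):y\in S^3\},\qquad A\in SO(4),
\end{equation}
with $A$ distributed by Haar measure. In four dimensions they are domain walls. We use four families, lying on the level sets of
\begin{equation}\label{theta}
 \theta_I=\kappa\,{\bf u}_I\cdot\big(x^1-x_0(t),\,x^2,\,x^3\big),
\end{equation}
with one brane per unit of $\theta_I$. The constant $\kappa>0$ sets the comoving density, and
\begin{equation}
 {\bf u}_I=(1,1,1),\ (1,-1,-1),\ (-1,1,-1),\ (-1,-1,1).
\end{equation}
These vectors satisfy $\sum_I{\bf u}_I=0$ and $\sum_Iu_I^iu_I^j=4\delta^{ij}$. With $v=a\dot x_0$ we have $|d\theta_I|=\kappa\sqrt{3-v^2}/a$. Each wall has normal speed $v/\sqrt3$, so we need $v^2<3$.

Let $e^0=dt$ and $e^i=a\,dx^i$. We now go through the equations.

\begin{itemize}
\item \emph{Bianchi identity.} Let $\varpi$ be the Haar average of the Poincar\'e duals of the $\cC_A$. It is a closed three-form on $S^3\times S^3$. The total current is $\sum_Id\theta_I\wedge\varpi$, which vanishes because $\sum_I\theta_I=0$. This agrees with $d\cH=0$.

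\item \emph{Three-form equation.} The form $e^{-2\phi}*\cH$ equals ${\rm vol}_4\wedge(\omega_2-\omega_1)$ times a function of $t$ and $x^1$, so it is closed.

\item \emph{Brane stress tensor.} The volume of $\cC_A$ is $2\pi^2(\sqrt2L)^3$ and the internal volume is $(2\pi^2L^3)^2$. Thus $n_I=\sqrt2\,|d\theta_I|/\pi^2L^3$. The internal part of the normal projector has diagonal blocks $\frac12$ and off-diagonal blocks $-\frac12A$ and $-\frac12A^T$. The matrices $A$ whose cycles pass through a given point form a coset of $SO(3)$, so the off-diagonal blocks average to zero. Therefore
\begin{equation}\label{stress}
 \sum_I\mu_I\Pi^I=s\big[(e^1-ve^0)^2+(e^2)^2+(e^3)^2\big]+\tfrac12\mu\,h,
 \qquad \mu=s\,(3-v^2),
\end{equation}
where $h$ is the internal metric and
\begin{equation}\label{H0}
 s\sqrt{3-v^2}=\frac{8\sqrt2\,\alpha'\kappa}{aL^3}=\sqrt2\,H_0\,\ell\,e^{-3\beta},
 \qquad H_0\equiv\frac{4\kappa}{k\lambda L_0}.
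\end{equation}

\item \emph{Einstein equations.} The $ij$, internal, $01$ and $00$ components of \eqref{einstein} are
\begin{align}
 \dot H+PH&=s,\label{ij}\\
 \ddot\beta+P\dot\beta+\tfrac1{12}U'(\beta)&=\tfrac12\mu,\label{mn}\\
 \ell H&=sv,\label{01}\\
 -\dot P-3H^2-6\dot\beta^2&=sv^2 .\label{00}
\end{align}
Equation \eqref{01} comes from $\nabla_t\nabla_{x^1}\phi=-\lambda H$. The other components vanish on both sides.

\item \emph{Dilaton equation.} Equation \eqref{dilaton} reads $2\dot P+P^2+3H^2+6\dot\beta^2-\ell^2-U=2\mu$. Given \eqref{00}, it is equivalent to
\begin{equation}\label{constraint}
 P^2=\ell^2+U+3H^2+6\dot\beta^2+6s .
\end{equation}

\item \emph{Brane equations.} The force from the flux is the pullback of $e^{-2\phi}*\cH$ contracted with a normal vector. It vanishes because $\omega_2-\omega_1$ restricts to zero on $\cC_A$. The cycle $\cC_A$ is totally geodesic and $\phi$ does not depend on $y$, so the three internal normal equations hold. The remaining one is the four-dimensional equation
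\[
 \nabla^\nu\big(e^{-2\phi}L^3\,\partial_\nu\theta_I/|d\theta_I|\big)=0 .
\]
For each $I$ this becomes $(\partial_t+P)(asv)=\ell as$, by \eqref{H0}. Since \eqref{01} gives $asv=2\lambda H$, it is the same as \eqref{ij}.
\end{itemize}

Equations \eqref{H0} and \eqref{01} can be solved algebraically:
\begin{equation}\label{alg}
 s=\ell\,\Gamma,\qquad v=\frac H\Gamma,\qquad \mu=\frac{2\ell H_0^2e^{-6\beta}}\Gamma,\qquad
 \Gamma\equiv\sqrt{\frac{H^2+2H_0^2e^{-6\beta}}3}.
\end{equation}
In particular $v^2<3$ always holds. Let $P$ be the positive root of \eqref{constraint}. Then \eqref{ij} and \eqref{mn} form a closed system for $(a,H,\beta,\dot\beta)$.

It remains to check \eqref{00}. Differentiating $3s^2=\ell^2(H^2+2H_0^2e^{-6\beta})$ and using \eqref{ij} gives
\[
 3\dot s=-3Hs+\ell^2H-Psv^2-3\mu\dot\beta .
\]
Differentiating \eqref{constraint} and using \eqref{ij}, \eqref{mn} then gives
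\[
 P\dot P=-\ell^2H+3H(s-PH)+6\dot\beta\big(\tfrac12\mu-P\dot\beta\big)+3\dot s
 =-P\,(3H^2+6\dot\beta^2+sv^2),
\]
which is \eqref{00}. \emph{Every solution of the closed system with $P>0$ therefore solves all the ten-dimensional equations.} The functions $\varphi$ and $x_0$ follow by integration.

\subsection{The de Sitter phase and its temporal domain}\label{s:main}

If $P\simeq\ell$ is large and $\beta\simeq0$, equation \eqref{ij} reduces to $H\simeq\Gamma$, whose solution is $H=H_0$. We now show that this regime can last arbitrarily long. Given $N$, $\delta$ and $k$, choose
\begin{equation}\label{params}
 \kappa=\frac{k\delta}{8L_0},\qquad \lambda=\frac{e^N}{2\sqrt\delta\,L_0},
 \qquad\text{so that}\qquad H_0L_0=\delta^{3/2}e^{-N}.
\end{equation}
Two quantities are small in the range $1\le a\le e^N$:
\begin{equation}
 \xi\equiv H_0L_0^2\,\ell=\frac\delta a,\qquad
 \zeta\equiv\frac1{L_0^2\ell^2}=\delta\,a^2e^{-2N}.
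\end{equation}
Put $\eta=\xi+\zeta\le2\delta$. In this subsection all constants implied by $O(\cdot)$ are absolute. The precise form of the main result is as follows.

\medskip
\noindent\emph{There is an absolute constant $\delta_0>0$ such that, for $0<\delta\le\delta_0$ and all $N$ and $k$, the system has an analytic solution on an interval $[0,T]$ with $a(0)=1$, $a(T)=e^N$, $\dot\varphi<0$, and}
\begin{equation}\label{result}
 \frac H{H_0}=1-\frac38\xi+6\zeta+O(\eta^2),\quad
 \frac{\dot H}{H_0^2}=O(\eta),\quad
 \beta=\frac\xi8+O(\eta^2),\quad
 \frac{\dot\beta}{H_0}=O(\xi).
\end{equation}
\emph{Moreover $a(t)=e^{H_0t}[1+O(\delta)]$ on the whole interval.}
\medskip

For the proof we use units with $H_0=1$, in which $1/\ell=\xi\zeta$ and $1/L_0^2=\ell/\xi$. Set $p=P/\ell$, $f=e^{-6\beta}/\Gamma$ and $V(\beta)=2(e^{-2\beta}-e^{-6\beta})$. The system is
\begin{align}
 \dot H&=\ell\,(\Gamma-pH),\label{E1}\\
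 \ddot\beta+P\dot\beta+V(\beta)/L_0^2&=\ell f,\label{E2}\\
 p^2&=1-\zeta\,(12e^{-2\beta}-4e^{-6\beta})+6\xi\zeta\,\Gamma+\xi^2\zeta^2(3H^2+6\dot\beta^2),\label{E3}
\end{align}
and its consequence \eqref{00} reads
\begin{equation}\label{E4}
 \dot p=pH-H^2/\Gamma-\xi\zeta\,(3H^2+6\dot\beta^2).
\end{equation}

We shall use one comparison estimate. Suppose that $\dot Z+\gamma Z=Q$ and $Z(0)=0$, and let $W$ be a positive function. Then
\begin{equation}\label{compare}
 \gamma\ge4,\quad |Q|\le\gamma W,\quad \dot W\ge-2W\qquad\Longrightarrow\qquad |Z|\le2W .
\end{equation}
Indeed, $(\partial_t+\gamma)(2W\pm Z)\ge2\dot W+\gamma W\ge0$. When $0<H\le2$ we may take $W$ to be a constant multiple of $1$, $\xi$ or $\eta$.

\paragraph{Initial data.} Take $a=1$ and $\dot\beta=0$ at $t=0$, and choose $H$ and $\beta$ to solve
\[
 \Gamma-pH=0,\qquad V-\xi f=0 .
\]
These equations are smooth in $(H,\beta,\xi,\zeta)$. At $\xi=\zeta=0$ they have the solution $(H,\beta)=(1,0)$, where the Jacobian is triangular with diagonal entries $-\frac23$ and $8$. The implicit function theorem gives a solution within $O(\delta)$ of $(1,0)$. With these data,
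\begin{equation}\label{init}
 \dot H(0)=\dot\beta(0)=\ddot\beta(0)=0 .
\end{equation}
Consider the maximal interval starting at $t=0$ on which $a\le e^N$ and
\begin{equation}\label{boot}
 |H-1|\le\tfrac1{10},\qquad |\beta|\le\tfrac1{100},\qquad |\dot H|\le1,\qquad |\dot\beta|\le1,\qquad |\ddot\beta|\le\ell .
\end{equation}
We improve each of these five bounds in turn.

\paragraph{The values of $\beta$ and $H$.} Equation \eqref{E3} gives $p=1+O(\zeta)$. Equation \eqref{E2} gives
\begin{equation}\label{Vbeta}
 V(\beta)=\xi\,\big(f-p\dot\beta-\ddot\beta/\ell\big)=O(\xi).
\end{equation}
Since $V(0)=0$ and $V'\ge7$ in the range \eqref{boot}, we get $\beta=O(\xi)$. Equation \eqref{E1} gives $\Gamma=H+O(\zeta)$. Squaring yields $H^2=e^{-6\beta}+O(\zeta)$, so $H=1+O(\eta)$. It follows from \eqref{E4} that $\dot p=O(\zeta)$, and hence $\dot P=O(\ell)$.

\paragraph{The derivatives of $\beta$.} Put $X=\dot\beta$. Differentiating \eqref{E2} and using \eqref{boot},
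\begin{equation}\label{osc}
 \ddot X+P\dot X+m^2X=\partial_t(\ell f)=O(\ell),\qquad
 m^2\equiv\dot P+\frac{V'(\beta)}{L_0^2}=\frac\ell\xi\,[8+O(\xi)] .
\end{equation}
The operator on the left factorizes as $(\partial_t+P-\gamma)(\partial_t+\gamma)$ if $\dot\gamma=m^2-\gamma(P-\gamma)$. Solve this Riccati equation with $\hat\gamma\equiv\xi\gamma$ equal to $8$ at $t=0$. As long as $7\le\hat\gamma\le9$,
\[
 \partial_t\hat\gamma=-H\hat\gamma+\ell\,\big[8+O(\xi)-p\hat\gamma+\zeta\hat\gamma^2\big]
 =\ell\,\big[8-\hat\gamma+O(\eta)\big].
\]
For small $\delta$ the right side is positive at $\hat\gamma=7$ and negative at $\hat\gamma=9$. So $\hat\gamma$ stays in $[7,9]$, and $P-\gamma=\ell\,[1+O(\zeta)]$.

The function $Y=\dot X+\gamma X$ vanishes at $t=0$ by \eqref{init}, and obeys $\dot Y+(P-\gamma)Y=O(\ell)$. By \eqref{compare}, $Y=O(1)$. Then $\dot X+\gamma X=O(\gamma\xi)$, and a second use of \eqref{compare} gives
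\begin{equation}\label{betadot}
 \dot\beta=O(\xi),\qquad \ddot\beta=Y-\gamma X=O(1).
\end{equation}

\paragraph{The derivative of $H$.} Differentiating \eqref{E1},
\begin{equation}
 \ddot H+\Big[\ell\Big(p-\frac H{3\Gamma}\Big)+H\Big]\dot H
 =-\ell\,\big(2f\dot\beta+H\dot p\big)=O(\ell\eta).
\end{equation}
The bracket equals $\ell\,[\frac23+O(\zeta)]$. By \eqref{init} and \eqref{compare}, $\dot H=O(\eta)$.

\paragraph{End of the proof.} If $\delta_0$ is small enough, all the inequalities \eqref{boot} have now been strictly improved. The variables stay in a compact set on which the system is analytic and $p\ge\frac12$. The solution therefore continues until $a=e^N$.

Inserting \eqref{betadot} in \eqref{Vbeta} gives $8\beta=\xi+O(\eta^2)$, and \eqref{E3} gives $p^2=1-8\zeta+O(\eta^2)$. By \eqref{E1}, $(3p^2-1)H^2=2e^{-6\beta}+O(\eta^2)$. Together these give \eqref{result}. The error in the scale factor does not grow with $N$, because
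\[
 |\ln a-t|\le\int_0^T|H-1|\,dt=O(1)\int_1^{e^N}(\xi+\zeta)\,\frac{da}a=O(\delta).
\]
Finally $2\dot\varphi=3H+6\dot\beta-P<0$. This proves the result.

\medskip
The four-dimensional Riemann tensor has the two independent components $H^2$ and $H^2+\dot H$. It therefore agrees pointwise with that of de Sitter space up to a relative error $O(\delta)$. In the normalization $a=e^{\sqrt\Lambda t}$ of \cite{ADMRT}, the cosmological constant is
\begin{equation}\label{Lambda}
 \Lambda=H_0^2=\frac{16\,\kappa^2}{k^3\lambda^2\,\alpha'} .
\end{equation}

The lifetime in \eqref{params} cannot be improved within this family. To see this, take any solution of the system, with arbitrary $\kappa$ and $\lambda$, again in units $H_0=1$. Suppose that $|H-1|$, $|\dot H|$, $|\beta|$ and $|\dot\beta|$ are at most a small $\delta$ for $N\ge1$ e-folds. Equations \eqref{ij} and \eqref{00} give
\[
 P-\ell=O(\delta)(\ell+1),\qquad \partial_t(P-\ell)=-3+O(\delta)(\ell+1).
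\]
Integrating the second relation over the last e-fold and comparing with the first shows that $1/\ell=O(\delta)$ there. The same holds at earlier times, since $\ell$ decreases. The constraint \eqref{constraint} then gives $-U=O(\delta\ell^2)$, so the final value of $\ell$ obeys $1/\ell_{\rm f}=O(\sqrt\delta\,L_0)$. Integrating \eqref{mn} over the first e-fold shows that the initial value obeys $\ell_{\rm i}=O(\delta\ell_{\rm i})+O(\delta/L_0^2)$. Hence $e^N=\ell_{\rm i}/\ell_{\rm f}=O(\delta^{3/2}/L_0)$.

For $H_0L_0\ll\delta^{3/2}$, the longest phase of accuracy $\delta$ in this family thus lasts
\begin{equation}\label{life}
 N_{\max}=\ln\frac{\delta^{3/2}}{H_0L_0}+O(1)
\end{equation}
e-folds. At earlier times the walls are dense enough to distort the spheres. At later times the dilaton gradient has redshifted toward the Kaluza-Klein scale. The result has the form of the trans-Planckian bound $N<\ln(M_p/H)$ of \cite{TCC}, with $1/L_0$ in place of $M_p$.

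\subsection{The de Sitter region as a finite-energy excited state}\label{s:state}

The solution above has infinite extent, and its coupling is unbounded as $x^1\to\infty$. We now remove both features.

\medskip
\noindent\emph{For every $R_0>0$ there are initial data that equal Schwarzschild$\,\times T^6$ with constant dilaton outside a compact set, and that agree with our solution on a region whose domain of dependence contains $|{\bf x}|\le R_0$, $0\le t\le T$. The only additional matter is radiation, supported in a compact set outside that region.}
\medskip

Such data have finite ADM mass over the supersymmetric vacuum $\mathbb R^{1,3}\times T^6$. The idea of placing an expanding region behind an Einstein-Rosen bridge is old \cite{bag}, as is the use of gluing and of large mean curvature to obtain data of prescribed topology \cite{glue}. We give a direct argument for the case at hand.

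Let $(g,K)$ be the metric and extrinsic curvature of a nine-dimensional slice in the ten-dimensional Einstein frame, with $K$ positive for expansion. Take $\cH$ purely magnetic and $F=0$, so that the Gauss constraints hold. Let $\cE$ and $\cJ$ be what remains of
\[
 \tfrac12\big[R(g)+(\tr K)^2-|K|^2\big]\qquad\text{and}\qquad {\rm div}\,K-d\tr K
\]
after subtracting the contributions of $\phi$, $\cH$ and the branes. If $\cE\ge|\cJ|$, the constraints are solved by adding two opposite beams of massless quanta with energy densities $(\cE\pm|\cJ|)/2$. We first build data with $\cE=\cJ=0$ on the two regions we want to keep, and then arrange $\cE\ge|\cJ|$ between them.

\paragraph{The two regions.} Set $t=0$ and $x_0(0)=0$. Let $D\subset\mathbb R^3$ be a smooth convex body containing the ball of radius $R_0+2/H_0$. Since $\int_0^Tdt/a<2/H_0$, its domain of dependence is large enough. The Einstein-frame area element of an eight-surface is $e^{-2\phi}$ times the string-frame one. The outgoing null expansion of $\partial D\times S^3\times S^3$ is therefore a positive multiple of
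\begin{equation}\label{expansion}
 h_D+P-H-\ell\,\nu_1 ,
\end{equation}
where $\nu$ is the outward unit normal of $\partial D$ and $h_D\ge0$ is its mean curvature. As $P-H>\ell/2$, this is positive wherever $\nu_1\le\frac12$. We let $D$ end, in the $+x^1$ direction, in a cone with $\nu_1=\frac12$. We round its tip on so small a scale that $h_D>\ell$ wherever \eqref{expansion} is not already positive.

The second region is the time-symmetric slice of Schwarzschild$\,\times T^6$, cut off just beyond the throat. The null expansion pointing out of this region is also positive. Call the union of the two regions $\cD$.

To put both in one manifold, place $D$ in a cubic three-torus of side $B$, so large that $|{\bf u}_I\cdot{\bf x}|<B/8$ near $D$. Replace $\theta_I$ by $\kappa\,j({\bf u}_I\cdot{\bf x})$. Here $j'\ge0$ is smooth and $B$-periodic, $j(u)=u$ for $|u|\le B/8$, and $j'=0$ near $B/2$. The sum $\sum_I\theta_I$ is single-valued because $\sum_I{\bf u}_I=0$, and it vanishes near $D$. Adding $4\pi^2\alpha'(\sum_I\theta_I)\,\varpi$ to $\cH$ solves the Bianchi identity.

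There are no branes near ${\bf x}=(B/2,0,0)$. There we make $\cH$ vanish on a small nine-ball by adding a locally supported exact form. At this ball we take the connected sum with $\mathbb R^3\times T^6$, whose outer part carries the second region. We extend $g$, $K$, the dilaton data and the brane velocities smoothly, so that $\cE=\cJ=0$ on a neighborhood of $\cD$. The complement of $\cD$ has compact closure.

\paragraph{The region in between.} Replace $(g,K)$ by $\big(e^{2w}g,\;e^w(K+\psi g)\big)$ with $w\le0$. Keep $\phi$, $\cH$, the brane positions and their orthonormal velocities fixed, and multiply the normal derivative of $\phi$ by $e^{-w}$. The energy densities of the dilaton, the branes and the flux scale as $e^{-2w}$, $e^{-4w}$ and $e^{-6w}$. By the conformal transformation laws, the new data obey $\cE\ge|\cJ|$ exactly when $E\ge|J|$, where
\begin{equation}\label{EJ}
\begin{aligned}
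 E&=\tfrac18\cE-\Delta w-\tfrac72|dw|^2+\psi\tr K+\tfrac92\psi^2+O(e^{-4w}-1),\\
 J&=\tfrac18\cJ-d\psi+\psi\,dw+K(\nabla w,\cdot)+O(e^{-4w}-1).
\end{aligned}
\end{equation}
All norms and all terms on the right refer to the old data, on which the implied constants may now depend.

Let $r$ be the distance from $\cD$. On a thin collar, $\cE=\cJ=0$, and the null expansion $\Theta=\Delta r+\tr K-K_{rr}$ is at least some $\Theta_0>0$. Choose two smooth functions:
\begin{itemize}
\item a non-decreasing $\chi(\tau)$ that equals $0$ for $\tau\le0$, $e^{-1/\tau}$ for small $\tau>0$, and $1$ for $\tau\ge1$. Then $\chi'+\chi^2\ge c_1\chi$ for some $c_1>0$;
\item a concave $\sigma(z)$ that equals $z$ near $0$ and $1$ for $z\ge2$.
\end{itemize}
Fix $c=\Theta_0/(2e^8\max\chi')$. For a large constant $M$, set $\tau=Mr$ and
\begin{equation}
 \psi=M\chi(\tau),\qquad b=\sigma\Big(\frac cM\,\chi(\tau-1)\,e^{4\tau}\Big),\qquad
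 \frac{dw}{dr}=-(1-b)\,\psi,\qquad w|_{\cD}=0 .
\end{equation}
Both $\psi$ and $w$ are constant for $\tau\ge\tau_*=\frac14\ln(2M/c)$. For large $M$ they vary only inside the collar. There are three ranges of $\tau$.

For $0<\tau\le1$ we have $b=0$ and $|w|\le\psi/M$. Then
\[
 E=\partial_r\psi+\psi^2+(\Theta+K_{rr})\psi+O(\psi/M),\qquad
 -J_r=\partial_r\psi+\psi^2+K_{rr}\psi+O(\psi/M).
\]
The tangential part of $J$ is $O(\psi)$, while $\partial_r\psi+\psi^2\ge c_1M\psi$. So $|J|=-J_r+O(\psi/M)$, and $E-|J|\ge\psi\,[\Theta_0-O(1/M)]\ge0$.

For $1\le\tau\le\tau_*$ we have $\psi=M$ and $|w|\le\tau$. Equation \eqref{EJ} gives
\[
 E-|J|\ge M^2\big(8b-\tfrac72b^2-\partial_\tau b\big)+M\Theta_0-O(Mb)-O(e^{4\tau}).
\]
Concavity gives $\sigma'\le1$, $z\sigma'\le\sigma$, and $\sigma\ge z/2$ on $[0,2]$. Hence $\partial_\tau b\le4b+\Theta_0/2M$ and $e^{4\tau}\le e^8+2Mb/c$. Since $0\le b\le1$,
\[
 E-|J|\ge\tfrac12M^2b+\tfrac12M\Theta_0-O(Mb)-O(1)>0 .
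\]

For $\tau\ge\tau_*$ we have $e^{-4w}=O(M)$, so $E=\frac92M^2-O(M)$ and $|J|=O(M)$.

Thus $E\ge|J|$ everywhere once $M$ is large, and the data on $\cD$ are unchanged. This proves the claim.

\paragraph{Size of the corrections.} The equations are invariant under a constant shift of $\phi$. The dilaton is bounded on the initial slice and on the region $|{\bf x}|\le R_0$, $0\le t\le T$, so the coupling can be made uniformly small there.

In units of $L_0$, the whole construction is independent of $k$. At fixed $\delta$, $N$ and $R_0$, a term with $2n$ more derivatives is therefore suppressed by $k^{-n}$. This includes the $\alpha'\tr R\wedge R$ term in the Bianchi identity. That term carries no tadpole, because the slice is a connected sum of parallelizable manifolds.

Large $k$ also supports the smearing. By \eqref{alg} and \eqref{result}, $\mu L_0^2\simeq2\xi$, so the mean transverse distance between branes is $d\sim(k/\xi)^{1/4}\sqrt{\alpha'}$. As $k\to\infty$,
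\begin{equation}
 \sqrt{\alpha'}\ll d\ll L_0\ll H_0^{-1}.
\end{equation}
The branes are then dilute on the string scale and dense on the scale of the geometry.

\section{Discussions and conclusions}\label{s:disc}

The proposal of \cite{ADMRT} calls for a transient string-frame de Sitter phase with a non-K\"ahler internal space of constant volume and a decreasing coupling, realized as an excitation of a supersymmetric Minkowski background. We have obtained these features, to any prescribed accuracy, from the ten-dimensional equations of either heterotic theory. The cosmological constant \eqref{Lambda} can be arbitrarily small compared with the Kaluza-Klein scale, and the temporal domain \eqref{life} follows from the dynamics. The bound \eqref{five} shows that the dilaton ansatz \eqref{homog} has to be relaxed for this to happen at tree level.

There is no conflict with the no-go theorems. The dilaton and the walls break the de Sitter isometries that are assumed in excluding vacua \cite{nogo}. The results of \cite{RT,Tonioni} concern homogeneous Einstein-frame cosmologies over an infinite time. Our Einstein-frame metric is inhomogeneous, and the phase is finite.

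The results have definite limits. The metric is arbitrarily close to de Sitter but not exactly so. The coupling varies much faster than the Hubble rate, so the solution is not a model of our universe. The fivebranes are treated as a continuum: the suppression of corrections is a power-counting statement, and we have not studied interactions at brane intersections or stability under inhomogeneous perturbations. Finally, ``state'' here means classical initial data, on which a coherent state would be centered. We have not constructed the corresponding vector in the string Hilbert space.

A natural next step is to replace the fivebranes by smooth gauge-field kinks. The mechanism needs only walls that separate degenerate vacua and whose tension does not drive a modulus. Another is to use the solution as the saddle point for the path integral of \cite{ADMRT}, so that the quantum terms are computed about a background that already solves the leading equations.

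\begin{thebibliography}{99}

\bibitem{nogo}
S.~R.~Green, E.~J.~Martinec, C.~Quigley and S.~Sethi, ``Constraints on String Cosmology,'' arXiv:1110.0545;
F.~F.~Gautason, D.~Junghans and M.~Zagermann, ``On Cosmological Constants from $\alpha'$-Corrections,'' arXiv:1204.0807;
D.~Kutasov, T.~Maxfield, I.~Melnikov and S.~Sethi, ``Constraining de Sitter Space in String Theory,'' arXiv:1504.00056.

\bibitem{ADMRT}
S.~Alexander, K.~Dasgupta, A.~Maji, P.~Ramadevi and R.~Tatar, ``de Sitter State in Heterotic String Theory,'' arXiv:2303.12843.

\bibitem{GS}
S.~Brahma, K.~Dasgupta and R.~Tatar, ``Four-dimensional de Sitter space is a Glauber-Sudarshan state in string theory,'' arXiv:2007.00786;
H.~Bernardo, T.~Daniel, K.~Dasgupta, B.~Hull, Y.~K.~Lei and Y.~S.~Li, ``Coherent states versus Glauber-Sudarshan States: Bootstrapping, Schwinger-Keldysh Contours and Lefschetz Thimbles,'' arXiv:2607.20927.

\bibitem{later}
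K.~Dasgupta, S.~Brahma, B.~Kulinich, A.~Maji, P.~Ramadevi and R.~Tatar, ``de Sitter Excited State in Heterotic $E_8\times E_8$ Theory,'' arXiv:2412.09449;
``Transient de Sitter and Quasi de Sitter States in $SO(32)$ and $E_8\times E_8$ Heterotic String Theories,'' arXiv:2511.03798;
A.~Maji, ``Realisation of de Sitter space as an excited state in string theory,'' arXiv:2610.20301.

\bibitem{GV}
M.~Gasperini and G.~Veneziano, ``Pre-Big-Bang in String Cosmology,'' arXiv:hep-th/9211021.

\bibitem{HZ}
O.~Hohm and B.~Zwiebach, ``Non-perturbative de Sitter vacua via $\alpha'$ corrections,'' arXiv:1905.06583.

\bibitem{TW}
P.~K.~Townsend and M.~N.~R.~Wohlfarth, ``Accelerating Cosmologies from Compactification,'' arXiv:hep-th/0303097.

\bibitem{open}
P.~Marconnet and D.~Tsimpis, ``Universal accelerating cosmologies from 10d supergravity,'' arXiv:2210.10813;
D.~Tsimpis and G.~Venugopal, ``Analytic results for slow-roll curved-space inflation and exponential potentials,'' arXiv:2606.16906.

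\bibitem{RT}
J.~G.~Russo and P.~K.~Townsend, ``Time-dependent compactification to de Sitter space: a no-go theorem,'' arXiv:1904.11967.

\bibitem{Tonioni}
F.~Tonioni, ``No cosmic horizons from a strengthened higher-dimensional strong energy condition,'' arXiv:2610.22506.

\bibitem{tilt}
D.~Clancy, A.~Feinstein, J.~E.~Lidsey and R.~Tavakol, ``Tilted String Cosmologies,'' arXiv:gr-qc/9903022.

\bibitem{flow}
A.~A.~Tseytlin, ``String vacuum backgrounds with covariantly constant null Killing vector and 2d quantum gravity,'' arXiv:hep-th/9209023;
C.~Schmidhuber and A.~A.~Tseytlin, ``On string cosmology and the RG flow in 2d field theory,'' arXiv:hep-th/9404180.

\bibitem{walls}
R.~Brandenberger, D.~A.~Easson and A.~Mazumdar, ``Inflation and Brane Gases,'' arXiv:hep-th/0307043;
M.~Dodelson, X.~Dong, E.~Silverstein and G.~Torroba, ``New solutions with accelerated expansion in string theory,'' arXiv:1310.5297.

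\bibitem{throat}
P.~M.~Cowdall and P.~K.~Townsend, ``Gauged Supergravity Vacua From Intersecting Branes,'' arXiv:hep-th/9801165;
N.~Itzhaki, D.~Kutasov and N.~Seiberg, ``I-Brane Dynamics,'' arXiv:hep-th/0508025.

\bibitem{TCC}
A.~Bedroya and C.~Vafa, ``Trans-Planckian Censorship and the Swampland,'' arXiv:1909.11063.

\bibitem{bag}
S.~K.~Blau, E.~I.~Guendelman and A.~H.~Guth, ``Dynamics of false-vacuum bubbles,'' Phys.\ Rev.\ D \textbf{35}, 1747 (1987);
E.~Farhi and A.~H.~Guth, ``An obstacle to creating a universe in the laboratory,'' Phys.\ Lett.\ B \textbf{183}, 149 (1987).

\bibitem{glue}
D.~M.~Witt, ``Vacuum space-times that admit no maximal slice,'' Phys.\ Rev.\ Lett.\ \textbf{57}, 1386 (1986);
P.~T.~Chru\'sciel, J.~Isenberg and D.~Pollack, ``Initial data engineering,'' arXiv:gr-qc/0403066.

\end{thebibliography}
\end{document}
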